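# A short proof of the multiple action formulas for $\mathfrak{gl}(2|1)$ Bethe vectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hutsalyuk, Liashyk, Pakuliak, Ragoucy and Slavnov gave nine formulas for the action of $T_{ij}(z_1)\cdots T_{ij}(z_n)$ on $\mathfrak{gl}(2|1)$ Bethe vectors. We prove all nine at once, directly from the $RTT$ relation. The action is a single matrix element of a product of monodromy matrices. Expanding its bra and ket in two dual bases of the auxiliary space gives the formulas term by term.

## 1. Introduction

### Previous proofs

The multiple action formulas are equations (3.1)–(3.9) of [1]. The proof there starts from the recursions for Bethe vectors established in [2]. It treats the entries $T_{ij}$ one at a time, by induction on the number of Bethe parameters and then on $n$, using two summation identities. It is written out for $T_{13},T_{12},T_{23},T_{22}$, together with the induction on $n$ for $T_{21}$.

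For $\mathfrak{gl}(m|n)$, the actions with $i\le j$ were obtained in [3] from the current realization of the Yangian double.

The simplest route to all the formulas known to us is the zero mode method of [4], which works in any rank. It assumes an expansion of $T(u)$ at infinity and has three stages:

1. The actions of the upper right entry and of the lowering zero modes are taken from [3].
2. Successive commutators give the action of each single entry.
3. An induction on $n$, with summation identities for the Izergin determinant, gives the multiple actions.

In [4] the proofs are given for $\mathfrak{gl}(N)$, and the graded formulas are stated without proof. More recently, [5] took the two actions in the first stage as the definition of Bethe vectors for the classical Lie algebras and deduced the single actions; see also [6]. In the non-graded case, [7] derives multiple commutation relations for the entries of one row by identifying their coefficients with partition functions.

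### What is new

The theorem below is that of [1], for all $i,j$ and all numbers of parameters. The new contribution is its proof.

- One computation covers all nine entries and all $n$. Each coefficient appears directly as a product, so no summation identity is needed.
- It uses no recursions for Bethe vectors, currents, zero modes or coproduct formula. It assumes nothing about the analytic dependence of $T(u)$ on $u$.
- It is self-contained, apart from the Yang–Baxter equation for the rational $R$-matrix. The only induction is a short interpolation argument for a scalar function (Lemma 2).

The tools are classical, and we prove what we need of them. Writing a Bethe vector as a matrix element is the trace formula of [8, 9], whose relation to the explicit formulas was established in [2]. Our sorted bases are a version of the $F$-bases of [10, 11], used here in the auxiliary space. Lemma 2 is proved by the Korepin–Izergin argument [12, 13], and the factorization in its graded cases is also known [14].

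## 2. Statement

Fix $c\ne0$ and put

$$g(x,y)=\frac{c}{x-y},\qquad h(x,y)=\frac{x-y+c}{c},\qquad f=gh,\qquad t=\frac gh .$$

Let $[1]=[2]=0$ and $[3]=1$. Let $T_{ij}(x)$, $1\le i,j\le3$, be operators on a vector space $\mathcal H$ such that, for $x\neq y$,

$$
\begin{aligned}
&T_{ij}(x)T_{kl}(y)-(-1)^{([i]+[j])([k]+[l])}T_{kl}(y)T_{ij}(x)\\
&\qquad=(-1)^{[i]([k]+[l])+[k][l]}\,g(x,y)\bigl(T_{kj}(y)T_{il}(x)-T_{kj}(x)T_{il}(y)\bigr).
\end{aligned}\tag{1}
$$

Let $\Omega\in\mathcal H$ satisfy $T_{ii}(x)\Omega=\lambda_i(x)\Omega$ and $T_{ij}(x)\Omega=0$ for $i>j$. Put $r_i=\lambda_i/\lambda_2$.

A set in an argument of $f,g,h,\lambda_i$ or $r_i$ means the product over that set. We write $X+Y$ for the union counted with multiplicity, and $X-Y$ for the complement of $Y\subset X$. We set $1/f(x,x)=0$.

For $X=\{x_1,\dots,x_m\}$ let

$$\Delta(X)=\prod_{k<l}h(x_l,x_k),\qquad \Delta'(X)=\prod_{k<l}h(x_k,x_l).$$

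Let $\mathbb T_{ij}(X)$ be the product $T_{ij}(x_1)\cdots T_{ij}(x_m)$, divided by $\Delta(X)$ if $i<j=3$ and by $\Delta'(X)$ if $j<i=3$. As in [1], the Bethe vector is

$$
\mathbb B(U;V)=\sum\frac{g(V_{\rm I},U_{\rm I})f(U_{\rm I},U_{\rm II})g(V_{\rm II},V_{\rm I})h(U_{\rm I},U_{\rm I})}{\lambda_2(U)\lambda_2(V_{\rm II})f(V,U)}\,
\mathbb T_{13}(U_{\rm I})\mathbb T_{12}(U_{\rm II})\mathbb T_{23}(V_{\rm II})\Omega. \tag{2}
$$

The sum is over partitions $U=U_{\rm I}+U_{\rm II}$ and $V=V_{\rm I}+V_{\rm II}$ with $\#U_{\rm I}=\#V_{\rm I}$. The sets $U$ and $V$ may overlap, because the poles of $g(V_{\rm I},U_{\rm I})$ cancel against $f(V,U)$.

For $\#X=\#Y=m$, the Izergin determinant and its normalized form are

$$K(X|Y)=h(X,Y)\prod_{k<l}g(x_k,x_l)g(y_l,y_k)\,\det[t(x_k,y_l)],\qquad \mathcal K(X|Y)=\frac{K(X|Y)}{f(X,Y)}.$$

They are symmetric in $X$ and in $Y$. Rescaling the rows of the determinant gives

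$$h(X,Y)\,\mathcal K(X|Y)=\prod_{k<l}g(x_k,x_l)g(y_l,y_k)\,\det\Bigl[\prod_{s\ne l}t(x_k,y_s)^{-1}\Bigr].$$

Two properties follow.

- **(K1)** The function $h(X,Y)\mathcal K(X|Y)$ is a polynomial, of degree less than $m$ in $x_1$. Indeed, the last determinant is a polynomial that is antisymmetric in $X$ and in $Y$ and has degree at most $2m-2$ in $x_1$. In particular, $\mathcal K$ is defined for overlapping sets.
- **(K2)** Deleting a common element of $X$ and $Y$ does not change $\mathcal K(X|Y)$. To see this, set $x_1=y_1$ and expand along the first row, where only the first entry survives.

**Theorem.** *Let $\bar u,\bar v,\bar z$ be disjoint sets of $a,b,n$ complex numbers. Assume that no two of these numbers differ by $c$ and that $\lambda_2$ vanishes at none of them. Put $\eta=\bar u+\bar z$ and $\xi=\bar v+\bar z$. Then, for all $i,j$,*

$$
\mathbb T_{ij}(\bar z)\,\mathbb B(\bar u;\bar v)=\kappa_{ij}\lambda_2(\bar z)\sum\alpha_i\,\beta_j\,
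\frac{r_1(\eta_1)\,r_3(\xi_3)\,f(\eta_0,\eta_1)\,g(\xi_3,\xi_0)}{f(\xi_3,\eta_0)\,f(\xi_3,\eta_1)\,f(\xi_0,\eta_1)}\;\mathbb B(\eta_0;\xi_0). \tag{3}
$$

*The sum is over partitions $\eta=\eta_0+\eta_1+\eta_2$ and $\xi=\xi_0+\xi_2+\xi_3$ into subsets with*

$$\#\eta_2=n(1-\delta_{i1}),\qquad \#\xi_3=n\delta_{i3},\qquad \#\xi_2=n(1-\delta_{j3}),\qquad \#\eta_1=n\delta_{j1}.$$

*The coefficients are*

$$\alpha_1=1,\qquad \alpha_2=f(\eta_2,\eta-\eta_2)\,\mathcal K(\eta_2|\bar z),\qquad \alpha_3=\frac{f(\eta_2,\eta-\eta_2)\,h(\eta_2,\eta_2)}{h(\eta_2,\bar z)\,h(\xi_3,\eta_2)},$$

$$\beta_3=h(\bar v,\bar z),\qquad \beta_2=h(\xi-\xi_2,\bar z)\,g(\xi-\xi_2,\xi_2),\qquad \beta_1=\beta_2\,\mathcal K(\xi_2|\eta_1),$$

$$\kappa_{1j}=\kappa_{2j}=1,\qquad \kappa_{31}=\kappa_{32}=(-1)^{nb+n(n-1)/2},\qquad \kappa_{33}=(-1)^{nb}h(\bar z,\bar z).$$

Formula (3) is (3.1)–(3.9) of [1], term by term. The table gives the labels that our subsets carry there, with a dash for the empty set.

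| $ij$ | Equation in [1] | $\eta_0,\ \eta_1,\ \eta_2$ | $\xi_0,\ \xi_2,\ \xi_3$ |
|---|---|---|---|
| 13 | (3.1) | all, –, – | all, –, – |
| 12 | (3.2) | all, –, – | II, I, – |
| 23 | (3.3) | II, –, I | all, –, – |
| 11 | (3.4) | II, I, – | II, I, – |
| 22 | (3.5) | II, –, I | II, I, – |
| 33 | (3.6) | II, –, I | II, –, I |
| 21 | (3.7) | III, I, II | II, I, – |
| 32 | (3.8) | II, –, I | III, II, I |
| 31 | (3.9) | III, II, I | III, II, I |

To match the notation, write $h(\xi-\xi_2,\bar z)=h(\xi,\bar z)/h(\xi_2,\bar z)$. For $i=3$, write $(-1)^{nb}g(\xi_3,\xi-\xi_3)=g(\xi-\xi_3,\xi_3)$. Finally,

$$\mathcal K(X|Y)=(-1)^nK(Y|\{x_1+c,\dots,x_n+c\}),$$

because $t(y,x+c)=t(x,y)$ and $h(y,x+c)=-1/g(x,y)$.

Replacing $T(x)$ by $T(x)/\lambda_2(x)$ preserves (1) and the vector (2). **From now on we therefore take $\lambda_2=1$.** Throughout, no two parameters differ by $c$.

## 3. Words

To a sequence $\mathbf x=(x_1,\dots,x_N)$, with repetitions allowed, attach a copy $E_{\mathbf x}$ of the ordinary tensor power $(\mathbb C^3)^{\otimes N}$. We write its standard basis vectors as words $|p_{x_1}q_{x_2}\cdots\rangle$ in the *colours* $1,2,3$, and the dual basis as $\langle p_{x_1}q_{x_2}\cdots|$.

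Let $P|p\,q\rangle=(-1)^{[p][q]}|q\,p\rangle$. We exchange two neighbouring parameters by the map

$$\check R(x,y)=\frac{c+(x-y)P}{c+x-y}=\frac1{h(x,y)}+\frac{P}{f(x,y)}\ :\ E_{(\dots,x,y,\dots)}\to E_{(\dots,y,x,\dots)}. \tag{4}$$

These maps satisfy $\check R(y,x)\check R(x,y)=1$ and the Yang–Baxter equation

$$\check R_{12}(y,z)\check R_{23}(x,z)\check R_{12}(x,y)=\check R_{23}(x,y)\check R_{12}(x,z)\check R_{23}(y,z).$$

Hence a composition of exchanges depends only on the resulting permutation. Moreover, a permutation that fixes the sequence $\mathbf x$ acts as the identity. Indeed, after conjugation we may assume that equal parameters are adjacent, and $\check R(x,x)=1$.

We can therefore **identify the spaces $E_{\mathbf x}$ for all orderings of a multiset $W$**, and we call the result $E_W$. Concatenation identifies $E_W\otimes E_{W'}$ with $E_{W+W'}$. In particular, an identity between words may be used inside a longer word. The identifications preserve the number of letters of each colour.

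Define an operator-valued matrix $\mathbf T$ on $E_{\mathbf x}$ by

$$\langle i_1\cdots i_N|\mathbf T|j_1\cdots j_N\rangle=(-1)^{\sum_{k<l}[i_k]([i_l]+[j_l])}\;T_{i_1j_1}(x_1)\cdots T_{i_Nj_N}(x_N). \tag{5}$$

For $N=2$, consider the equation $\check R(x,y)\mathbf T_{(x,y)}=\mathbf T_{(y,x)}\check R(x,y)$. It is trivial for $x=y$. For $x\ne y$, its entry $\langle k\,i|\cdot|j\,l\rangle$ multiplied by $(-1)^{[i][l]}f(x,y)$ is exactly (1).

The same equation holds at positions $k,k+1$ for any $N$. This is because the additional signs in (5) depend on these positions only through $[i_k]+[i_{k+1}]$ and $[j_k]+[j_{k+1}]$, which $\check R$ preserves. Thus **$\mathbf T$ is well defined on $E_W$**. This is our only use of (1).

For a set $X$, let $|p_X\rangle$ and $\langle p_X|$ be the words of constant colour $p$. When $p=3$, we divide the ket by $\Delta(X)$ and the bra by $\Delta'(X)$. These *blocks* do not depend on the ordering of $X$, because (4) gives

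$$|p_xp_y\rangle=|p_yp_x\rangle\quad(p=1,2),\qquad |3_x3_y\rangle=\frac{h(y,x)}{h(x,y)}\,|3_y3_x\rangle.$$

Adjacent blocks of the same colour $1$ or $2$ merge without a factor, while

$$|3_X3_Y\rangle=h(Y,X)\,|3_{X+Y}\rangle,\qquad \langle3_X3_Y|=h(X,Y)\,\langle3_{X+Y}|. \tag{6}$$

## 4. Sorting words

This section is finite-dimensional linear algebra and does not involve $T$.

Let $W$ be a set without repetitions. For a partition $W=A+B+C$, call the bra $\langle1_A2_B3_C|$ and the ket $|3_C2_B1_A\rangle$ *sorted*.

**Lemma 1.** *A sorted bra and a sorted ket with different partitions pair to zero, and*

$$\langle1_A2_B3_C|3_C2_B1_A\rangle=\frac1{f(B,A)\,f(C,A+B)\,h(C,C)}. \tag{7}$$

*Hence the $3^{\#W}$ sorted kets form a basis of $E_W$, and the sorted bras form a basis of its dual.*

*Proof.* We may assume that the bra and the ket have equally many letters of each colour. For a word $w$, let $\ell(w)$ be the number of pairs $k<l$ with $w_k<w_l$. Among words with these letters, $\ell$ attains its maximum only at the weakly increasing word, which is the word of the bra.

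Let $\mathbf x$ be the ordering of $W$ in which the bra is written. Let $w_k$ be the colour of $x_k$ in the ket, and order each block of the ket as in $\mathbf x$. The ket is then brought to the ordering $\mathbf x$ by exactly $\ell(w)$ exchanges (4).

The ket's word starts with $\ell=0$. Each exchange raises $\ell$ by at most one, and only through its $P$-term. So the increasing word can appear only if $\ell(w)$ is maximal, that is, if the two partitions agree. In that case it arises only by taking every $P$-term, with coefficient $1/\bigl(f(B,A)f(C,A+B)\bigr)$. The normalization of the blocks contributes $1/\bigl(\Delta(C)\Delta'(C)\bigr)=1/h(C,C)$. ∎

Lemma 1 lets us remove a block from the end of a word. For $S\subset W$, any ket $\psi$ and any bra $\phi$ on $W-S$, we have

$$\langle1_A2_B3_C|\psi\,1_S\rangle=\frac{\langle1_{A-S}2_B3_C|\psi\rangle}{f(B+C,S)}, \tag{8a}$$

$$\langle\phi\,3_S|3_C2_B\rangle=\frac{\langle\phi|3_{C-S}2_B\rangle}{f(S,B)\,h(S,C)}, \tag{8b}$$

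$$\langle2_S\,\phi|3_C2_B\rangle=\frac{\langle\phi|3_C2_{B-S}\rangle}{f(C,S)}. \tag{8c}$$

A right side means zero if $S$ is not contained in the set from which it is removed.

By linearity it suffices to check these rules for sorted $\psi$ and $\phi$. We may also assume that $\phi$ has no letter $1$, since otherwise both sides vanish. All the words are then sorted, so the rules follow by applying Lemma 1 to both sides. In (8b) one first merges the two blocks of colour $3$ by (6).

**Lemma 2.** *Let $p\ne q$. Let $X,X',Y,Y'$ be sets with $\#X=\#Y$ and $X+X'=Y+Y'$ as multisets. Then*

$$
\langle p_X\,q_{X'}|p_Y\,q_{Y'}\rangle=
\begin{cases}\mathcal K(Y|X),& p,q\le2,\\ 1/h(Y,X),& p=3,\\ 1/h(X',Y'),& q=3.\end{cases}
$$

*Proof.* We use induction on the length of the words, the empty case being trivial.

If $s\in X\cap Y$, put $p_s$ at the left end of both words and cancel it. If $s\in X'\cap Y'$, put $q_s$ at the right end of both words and cancel it. In either case, by (6) and (K2), both sides of the claim change by the same factor, so the induction hypothesis applies.

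In the remaining case $X'=Y$, $Y'=X$ and $X\cap Y=\varnothing$. Let $m=\#X$, and let $Z$ be the left side without the normalizing factors $\Delta,\Delta'$. By (4), $h(Y,X)Z$ is an entry of a product of the $m^2$ matrices $1+(y_k-x_l)P/c$. It is therefore a polynomial of degree at most $m$ in $y_1$.

Its coefficient of $y_1^m$ vanishes. Indeed, taking $P$ at every exchange involving $y_1$ leaves the colour of $y_1$ equal to $p$, whereas the bra requires $q$.

In the three cases, the claimed values of $h(Y,X)Z$ are

$$h(Y,X)\mathcal K(Y|X),\qquad \Delta'(X)\Delta(Y),\qquad \Delta'(Y)\Delta(X).$$

These are also polynomials of degree less than $m$ in $y_1$, the first by (K1). At the $m$ points $y_1=x_1,\dots,x_m$ the claim holds by the cancellation step. Hence it holds identically. ∎

We can now sort any word with two blocks. Let $X,Y$ be disjoint and $p\in\{1,2\}$. With sums over partitions $X+Y=S+S'$ such that $\#S=\#X$,

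$$\langle2_X1_Y|=\sum\mathcal K(S|X)\,f(S,S')\,\langle1_{S'}2_S|, \tag{9a}$$

$$\langle3_X\,p_Y|=\sum\frac{h(S,S)}{h(S,X)}\,f(S,S')\,\langle p_{S'}3_S|, \tag{9b}$$

$$|1_X2_Y\rangle=\sum\mathcal K(X|S)\,f(S',S)\,|2_{S'}1_S\rangle, \tag{9c}$$

$$|p_X3_Y\rangle=\sum h(S',X)\,g(S',S)\,|3_{S'}\,p_S\rangle. \tag{9d}$$

Each coefficient is a pairing from Lemma 2 divided by (7). In (9d) this quotient is $f(S',S)h(S',S')/h(S',Y)$, which has the stated form because $S+S'=X+Y$.

## 5. Matrix elements between sorted words

**Lemma 3.** *For any two subsets $U,V$ of a set $W$, possibly overlapping,*

$$\langle1_U2_{W-U}|\mathbf T|3_V2_{W-V}\rangle\,\Omega=\mathbb B(U;V).$$

*Proof.* Appending a letter $2_s$ at the right end of both words does not change the left side, since $T_{22}(s)\Omega=\Omega$. In this way we remove the elements of $W$ outside $U\cup V$ and add a second copy of $U\cap V$. The left side becomes $\langle1_U2_V|\mathbf T|3_V2_U\rangle\Omega$.

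We claim that, with the same partitions as in (2),

$$|3_V2_U\rangle=\sum\frac{g(V_{\rm I},U_{\rm I})f(U_{\rm I},U_{\rm II})g(V_{\rm II},V_{\rm I})h(U_{\rm I},U_{\rm I})}{f(V,U)}\;|3_{U_{\rm I}}2_{U_{\rm II}}\,3_{V_{\rm II}}2_{V_{\rm I}}\rangle. \tag{10}$$

The components of both sides are rational functions, regular when an element of $U$ meets an element of $V$. So in proving (10) we may assume $U\cap V=\varnothing$.

Expand $|3_V2_U\rangle$ in the tensor product of the sorted bases of $E_U$ and $E_V$. Counting colours shows that only the kets in (10) occur. Applying (8b), then (8c), then Lemma 2, we get

$$\langle2_{U_{\rm II}}3_{U_{\rm I}}\,2_{V_{\rm I}}3_{V_{\rm II}}|3_V2_U\rangle=\frac1{f(V_{\rm II},U)h(V_{\rm II},V)}\cdot\frac1{f(V_{\rm I},U_{\rm II})}\cdot\frac1{h(V_{\rm I},U_{\rm I})}.$$

By (7), the required coefficient is this number multiplied by

$$f(U_{\rm I},U_{\rm II})\,h(U_{\rm I},U_{\rm I})\,f(V_{\rm II},V_{\rm I})\,h(V_{\rm II},V_{\rm II}).$$

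Since $f=gh$, this proves (10).

Now apply $\langle1_U2_V|\mathbf T$ to (10) and act on $\Omega$. By (5), each ket gives

$$\mathbb T_{13}(U_{\rm I})\,\mathbb T_{12}(U_{\rm II})\,\mathbb T_{23}(V_{\rm II})\,\mathbb T_{22}(V_{\rm I})\,\Omega,$$

with no sign because the bra has no letter $3$. As $\mathbb T_{22}(V_{\rm I})\Omega=\Omega$, the sum is (2). ∎

**Lemma 4.** *Let $W=A+B+C=A'+B'+C'$ be two partitions of a set. If $A'\subset A$ and $C\subset C'$, then*

$$\langle1_A2_B3_C|\mathbf T|3_{C'}2_{B'}1_{A'}\rangle\,\Omega=\frac{r_1(A')\,r_3(C)}{f(B+C,A')\,f(C,B')\,h(C,C')}\;\mathbb B(A-A';\,C'-C).$$

*Otherwise the left side is zero.*

*Proof.* We have $T_{i1}(x)\Omega=\delta_{i1}r_1(x)\Omega$ and $T_{3j}(x)\Omega=\delta_{3j}r_3(x)\Omega$. A last letter with $i_N=j_N$ contributes no sign to (5). Hence, for every ket $\psi$ and every bra $\phi$,

$$\mathbf T|\psi\,1_{A'}\rangle\Omega=r_1(A')\,\bigl(\mathbf T|\psi\rangle\Omega\bigr)\otimes|1_{A'}\rangle,\qquad
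\langle\phi\,3_C|\mathbf T\,\Omega=r_3(C)\,\bigl(\langle\phi|\mathbf T\,\Omega\bigr)\otimes\langle3_C|.$$

These are identities between kets, respectively bras, with coefficients in $\mathcal H$.

By the first identity and (8a), the matrix element vanishes unless $A'\subset A$, and then equals

$$\frac{r_1(A')}{f(B+C,A')}\,\langle1_{A-A'}2_B3_C|\mathbf T|3_{C'}2_{B'}\rangle\Omega.$$

By the second identity and (8b), the new matrix element vanishes unless $C\subset C'$, and then equals

$$\frac{r_3(C)}{f(C,B')\,h(C,C')}\,\langle1_{A-A'}2_B|\mathbf T|3_{C'-C}2_{B'}\rangle\Omega.$$

Lemma 3 completes the proof. ∎

## 6. Proof of the theorem

Put $W=\bar z+\bar u+\bar v$. By Lemma 3, $\mathbb B(\bar u;\bar v)=\langle1_{\bar u}2_{\bar v}|\mathbf T|3_{\bar v}2_{\bar u}\rangle\Omega$. Therefore (5) gives

$$\mathbb T_{ij}(\bar z)\,\mathbb B(\bar u;\bar v)=\kappa_{ij}\,\langle i_{\bar z}\,1_{\bar u}2_{\bar v}|\mathbf T|j_{\bar z}\,3_{\bar v}2_{\bar u}\rangle\,\Omega. \tag{11}$$

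To check the factor $\kappa_{ij}$, note that the sign in (5) is trivial unless $i=3$, when its exponent is $nb+\binom n2(1+[j])$. The blocks $\langle i_{\bar z}|$ and $|j_{\bar z}\rangle$ supply exactly the normalization of $\mathbb T_{ij}(\bar z)$, except for an extra factor $1/h(\bar z,\bar z)$ when $i=j=3$.

**Sort the bra.** For $i=1$ it is already sorted. For $i=2$, apply (9a) to $2_{\bar z}1_{\bar u}$ with $S=\eta_2$. For $i=3$, apply (9b) to $3_{\bar z}1_{\bar u}$ with $S=\eta_2$, and then to $3_{\eta_2}2_{\bar v}$ with $S=\xi_3$. In all cases

$$\langle i_{\bar z}1_{\bar u}2_{\bar v}|=\sum\alpha_i\,h(\xi_3,\xi_3)\,f(\xi_3,B)\,\langle1_A2_B3_{\xi_3}|. \tag{12}$$

Here $A=\eta-\eta_2$ and $B=W-A-\xi_3$. The sum is over $\eta_2\subset\eta$ and $\xi_3\subset W-A$ of the sizes stated in the theorem.

**Sort the ket.** For $j=3$, use (6). For $j\le2$, apply (9d) to $j_{\bar z}3_{\bar v}$ with $S=\xi_2$. For $j=1$, follow this by applying (9c) to $1_{\xi_2}2_{\bar u}$ with $S=\eta_1$. In all cases

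$$|j_{\bar z}3_{\bar v}2_{\bar u}\rangle=\sum\beta_j\,f(B',\eta_1)\,|3_{C'}2_{B'}1_{\eta_1}\rangle. \tag{13}$$

Here $C'=\xi-\xi_2$ and $B'=W-C'-\eta_1$. The sum is over $\xi_2\subset\xi$ and $\eta_1\subset W-C'$ of the stated sizes.

**Multiply.** Insert (12) and (13) into (11) and use Lemma 4. Only the terms with $\eta_1\subset A$ and $\xi_3\subset C'$ survive. Put $\eta_0=A-\eta_1$ and $\xi_0=C'-\xi_3$. Each surviving term is

$$\kappa_{ij}\,\alpha_i\,\beta_j\,r_1(\eta_1)\,r_3(\xi_3)\,\mathbb B(\eta_0;\xi_0)$$

multiplied by

$$\frac{h(\xi_3,\xi_3)}{h(\xi_3,C')}\cdot\frac{f(\xi_3,B)}{f(\xi_3,B')}\cdot\frac{f(B',\eta_1)}{f(B+\xi_3,\eta_1)}
=\frac1{h(\xi_3,\xi_0)}\cdot\frac{f(\xi_3,\xi_0)}{f(\xi_3,\eta_0)}\cdot\frac{f(\eta_0,\eta_1)}{f(\xi_0+\xi_3,\eta_1)}.$$

The equality holds because $B+\eta_0=B'+\xi_0=W-\eta_1-\xi_3$. Since $f/h=g$, we have obtained the summand of (3).

It remains to compare the ranges of summation. We have obtained exactly those partitions in (3) for which

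$$\xi_3\cap(\eta_0+\eta_1)=\varnothing\qquad\text{and}\qquad\eta_1\cap(\xi_0+\xi_3)=\varnothing.$$

For any other partition, the summand of (3) contains a factor $1/f(s,s)=0$, and all its other factors are finite. This proves (3). ∎

**Remark.** The second expression for the Bethe vector quoted in [1] follows in the same way as (10), by expanding the bra instead of the ket. Lemma 1 gives the analogue of (8c),

$$\langle1_A2_B|2_S\,\psi\rangle=\frac{\langle1_A2_{B-S}|\psi\rangle}{f(S,A)}.$$

Together with (8a) and Lemma 2, it yields

$$\langle1_U2_V|=\sum\frac{K(V_{\rm I}|U_{\rm I})\,f(U_{\rm I},U_{\rm II})\,f(V_{\rm II},V_{\rm I})}{f(V,U)}\,\langle1_{V_{\rm I}}2_{V_{\rm II}}\,1_{U_{\rm II}}2_{U_{\rm I}}|.$$

Pair this with $\mathbf T|3_V2_U\rangle\Omega$ and split $3_V$ by (6). With $\lambda_2=1$, the result is

$$\mathbb B(U;V)=\sum\frac{K(V_{\rm I}|U_{\rm I})\,f(U_{\rm I},U_{\rm II})\,g(V_{\rm II},V_{\rm I})}{f(V,U)}\,\mathbb T_{13}(V_{\rm I})\,\mathbb T_{23}(V_{\rm II})\,\mathbb T_{12}(U_{\rm II})\,\Omega.$$

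Thus the theorem holds for both expressions in [1], without appeal to [2].
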